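\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\Lor}{L^{\frac ns,1}(\mathbb R^n)}

\begin{document}

\title[A short proof of the sharp H\"ormander theorem]
{A short proof of the sharp H\"ormander multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the Grafakos--Slav\'ikov\'a theorem on Fourier multipliers with $s$ derivatives in the Lorentz space $L^{n/s,1}(\mathbb R^n)$. Writing $(1+4\pi^2|x-y|^2)^{-s/2}$ as a superposition of products of Gaussians, we bound the bilinear form of each dyadic piece of the multiplier by the integral of a product of two maximal functions. This yields the whole range $|1/p-1/2|<s/n$ at once, with no interpolation step.
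\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a bounded measurable function on $\rn$. The multiplier operator with symbol $\sigma$ takes a Schwartz function $f$ to
$$
T_\sigma f(x)=\int_{\rn}\sigma(\xi)\wh f(\xi)e^{2\pi i x\cdot\xi}\,d\xi,
\qquad\text{where}\quad
\wh f(\xi)=\int_{\rn}f(x)e^{-2\pi i x\cdot\xi}\,dx .
$$
We are concerned with the amount of smoothness of $\sigma$ that makes $T_\sigma$ bounded on $L^p(\rn)$.

Mikhlin~\cite{Mi} obtained boundedness for all $1<p<\infty$ from pointwise bounds on the derivatives of $\sigma$, and H\"ormander~\cite{Ho} relaxed these to $L^2$ bounds on dyadic annuli. Calder\'on and Torchinsky~\cite{CT} found that fewer derivatives are needed when $p$ is near $2$. In the form given in~\cite{GHHN}, their theorem applies for $|\frac1p-\frac12|<\frac sn$ whenever the rescaled dyadic pieces of $\sigma$ are uniformly bounded in a Sobolev space $L^r_s(\rn)$ with $r>n/s$. Slav\'ikov\'a~\cite{Sl} showed that the conclusion fails for $|\frac1p-\frac12|=\frac sn$.

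Grafakos and Slav\'ikov\'a~\cite{GS} reached the critical exponent $r=n/s$ by passing to the Lorentz space with norm
\begin{equation}\label{E:lorentz}
\|\vp\|_{\Lor}=\int_0^\infty \vp^*(t)\,t^{\frac sn-1}\,dt
=\frac ns\int_0^\infty\big|\{|\vp|>\lambda\}\big|^{\frac sn}\,d\lambda ,
\end{equation}
where $\vp^*$ is the nonincreasing rearrangement of $|\vp|$. In the statement of their result, $(I-\Delta)^{s/2}$ is the operator on tempered distributions with symbol $(1+4\pi^2|\cdot|^2)^{s/2}$.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{T:main}
Suppose that $n\ge1$, $0<s<n$, $1<p<\infty$ and
$$
\Big|\frac1p-\frac12\Big|<\frac sn .
$$
Fix a Schwartz function $\Psi$ such that $\wh\Psi$ is supported in $\{1/2<|\xi|<2\}$ and $\sum_{j\in\Z}\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. There is a constant $C=C(n,s,p)$ such that
\begin{equation}\label{E:main}
\|T_\sigma f\|_{L^p(\rn)}\le C\sup_{j\in\Z}\big\|(I-\Delta)^{\frac s2}[\wh\Psi\,\sigma(2^j\cdot)]\big\|_{\Lor}\|f\|_{L^p(\rn)}
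\end{equation}
for every bounded $\sigma$ and every Schwartz function $f$.
\end{theorem}

We know of three earlier routes to this theorem. The original one~\cite{GS} settles the case $s>n/2$ by a pointwise estimate. It then reaches $s\le n/2$ by complex interpolation, along an analytic family of symbols built from measure preserving transformations; this calls for Lorentz space versions of the Sobolev embedding, of the Kato--Ponce inequality and of the bounds for $(I-\Delta)^{it}$. Grafakos and Park~\cite{GP} prove an $H^1$ estimate by atomic decomposition and follow it with a similar interpolation. Seeger and Trebels~\cite[Theorem 1.2 and Appendix A]{ST} embed the Lorentz--Sobolev space in the Besov spaces $B^{t}_{n/t,1}$, $0<t<s$, so that the theorem can be deduced from the endpoint multiplier estimates of Seeger~\cite{Se1,Se2}.

In this note we prove Theorem~\ref{T:main} by one computation, valid for all admissible $s$ and $p$. We show that a single dyadic piece $m$ of the symbol satisfies
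\begin{equation}\label{E:idea}
\Big|\int_{\rn}T_mf\;\overline g\,dx\Big|
\le C\big\|(I-\Delta)^{\frac s2}m\big\|_{\Lor}\int_{\rn}(M|f|^a)^{\frac1a}(M|g|^b)^{\frac1b}\,dx
\end{equation}
whenever $a,b\in[1,2]$ and $\frac1a+\frac1b-1<\frac sn$; here $M$ is the Hardy--Littlewood maximal operator. To add up the pieces one needs $a,b<2$. The pointwise estimate of~\cite{GS} corresponds to $b=1$, and then $a<2$ forces $s>n/2$. When $g$ is averaged as well, this restriction disappears. Besides the elementary theory of the integral and of the Fourier transform, we use only the Hausdorff--Young inequality on Lebesgue spaces, the Fefferman--Stein maximal inequality and the upper Littlewood--Paley inequality. All three already enter the case $s>n/2$ in~\cite{GS}.

Several of the ideas below are borrowed. Identity~\eqref{E:gauss} comes from the usual subordination formula for Bessel potentials~\cite[Chapter V, \S3]{St}, and is a Gaussian version of the decomposition of the Coulomb potential by Fefferman and de la Llave~\cite{FL}; see also~\cite{HS}. Localizing to the scale of the kernel before applying a Fourier transform estimate is a device familiar from Bochner--Riesz means~\cite{Fe}, and we split the integral over scales as Hedberg~\cite{He} does. The control of a bilinear form by local averages of both of its arguments is the point of view of sparse domination~\cite{BFP}, which is applied to multipliers in~\cite{BRS}. The summation in Section~\ref{S:sum} is a bilinear form of the one in~\cite[Section 2]{GS}.

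\section{The bilinear estimate}

This section contains the proof of~\eqref{E:idea}, which is restated as Theorem~\ref{T:bilinear}. Throughout the section we assume that
\begin{equation}\label{E:ab}
0<s<n,\qquad 1\le a,b\le 2,\qquad \theta:=\frac1a+\frac1b-1<\frac sn .
\end{equation}
Note that $\theta\ge0$. Constants denoted by $C$ depend only on $n,s,a,b$.

We first fix notation. We write $\langle f,g\rangle=\int_{\rn}f\,\overline g$, and $h^\vee$ for the inverse Fourier transform of $h$. The operator $M$ is formed with centered balls, and $M_qf=(M|f|^q)^{1/q}$ for $1\le q<\infty$. By H\"older's inequality, $Mf\le M_qf$. For $z\in\rn$ and $r>0$ let
$$
w_{z,r}(x)=e^{-\pi|x-z|^2/r^2},\qquad f_{z,r}=f\,w_{z,r}.
$$
The sets $\{w_{z,r}>\lambda\}$, $0<\lambda<1$, are balls centered at $z$. Therefore
$$
\int_{\rn}|f|^qw_{z,r}\,dx=\int_0^1\int_{\{w_{z,r}>\lambda\}}|f|^q\,dx\,d\lambda
\le M(|f|^q)(z)\int_{\rn}w_{z,r}\,dx .
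$$
The last integral equals $r^n$, and $w_{z,r}^q\le w_{z,r}$. Together with the Hausdorff--Young inequality, this gives
\begin{equation}\label{E:HY}
\big\|\wh{f_{z,r}}\big\|_{L^{q'}(\rn)}\le\|f_{z,r}\|_{L^q(\rn)}\le r^{\frac nq}M_qf(z),
\qquad 1\le q\le2,
\end{equation}
where $\frac1q+\frac1{q'}=1$.

The Lorentz norm enters the proof only through the next lemma.

\begin{lemma}\label{L:scales}
If $\vp\in\Lor$, $f$ and $g$ are Schwartz functions, and $z\in\rn$, then
\begin{equation}\label{E:scales}
\int_0^\infty\!\!\int_{\rn}\big|\vp\,\wh{f_{z,r}}\,\wh{g_{z,r}}\big|\,d\xi\,\frac{dr}{r^{n+s+1}}
\le C\|\vp\|_{\Lor}\,M_af(z)\,M_bg(z).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\vp|=\int_0^\infty\chi_{\{|\vp|>\lambda\}}\,d\lambda$. By Tonelli's theorem and~\eqref{E:lorentz}, it is thus enough to take $\vp=\chi_E$ with $0<|E|<\infty$, and to bound the left side of~\eqref{E:scales} by $CA|E|^{s/n}$, where $A=M_af(z)M_bg(z)$.

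As $\theta+\frac1{a'}+\frac1{b'}=1$, H\"older's inequality and~\eqref{E:HY} give
$$
\int_E\big|\wh{f_{z,r}}\,\wh{g_{z,r}}\big|\,d\xi
\le|E|^\theta\big\|\wh{f_{z,r}}\big\|_{L^{a'}(\rn)}\big\|\wh{g_{z,r}}\big\|_{L^{b'}(\rn)}
\le A|E|^\theta r^{n+n\theta}.
$$
From~\eqref{E:HY} with $q=1$ we also get
$$
\int_E\big|\wh{f_{z,r}}\,\wh{g_{z,r}}\big|\,d\xi\le|E|\,r^{2n}Mf(z)Mg(z)\le A|E|\,r^{2n}.
$$
Put $\rho=|E|^{-1/n}$, and use the first bound for $r>\rho$ and the second for $r\le\rho$. Since $n\theta<s<n$, the left side of~\eqref{E:scales} is at most
\[
A|E|^\theta\int_\rho^\infty r^{n\theta-s-1}\,dr+A|E|\int_0^\rho r^{n-s-1}\,dr
=\Big(\frac1{s-n\theta}+\frac1{n-s}\Big)A|E|^{\frac sn}.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:bilinear}
Assume~\eqref{E:ab}. Let $m$ be a bounded function with compact support such that $\vp=(I-\Delta)^{s/2}m$ belongs to $\Lor$. Then, for all $j\in\Z$ and all Schwartz functions $f$ and $g$,
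\begin{equation}\label{E:bilinear}
\big|\langle T_{m(2^{-j}\cdot)}f,g\rangle\big|\le C\|\vp\|_{\Lor}\int_{\rn}M_af(z)\,M_bg(z)\,dz .
\end{equation}
\end{theorem}

\begin{proof}
The case $j=0$, applied to $f(2^{-j}\cdot)$ and $g(2^{-j}\cdot)$, is~\eqref{E:bilinear} with both sides multiplied by $2^{jn}$. So let $j=0$.

Completing the square in $z$, we find that
$$
\int_{\rn}w_{z,r}(x)\,w_{z,r}(y)\,dz=2^{-\frac n2}\,r^n\,e^{-\pi|x-y|^2/(2r^2)} .
$$
Hence the substitution $t=1/(8\pi r^2)$ turns the gamma integral
$$
(1+4\pi^2|x-y|^2)^{-\frac s2}=\frac1{\Gamma(s/2)}\int_0^\infty e^{-t}\,e^{-4\pi^2t|x-y|^2}\,t^{\frac s2}\,\frac{dt}t
$$
into the identity
\begin{equation}\label{E:gauss}
(1+4\pi^2|x-y|^2)^{-\frac s2}=\int_{\rn}\int_0^\infty w_{z,r}(x)\,w_{z,r}(y)\,d\mu(r)\,dz,
\end{equation}
where
$$
d\mu(r)=\frac{2^{1+\frac n2}}{(8\pi)^{\frac s2}\,\Gamma(s/2)}\,e^{-1/(8\pi r^2)}\,\frac{dr}{r^{n+s+1}}\le C\,\frac{dr}{r^{n+s+1}} .
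$$

By the definition of $\vp$, the distribution $\vp^\vee$ is the continuous function $(1+4\pi^2|\cdot|^2)^{s/2}\,m^\vee$. We multiply~\eqref{E:gauss} by $\vp^\vee(x-y)f(y)\overline{g(x)}$ and integrate in $x$ and $y$:
\begin{align*}
\langle T_mf,g\rangle
&=\iint m^\vee(x-y)\,f(y)\,\overline{g(x)}\,dy\,dx\\
&=\int_{\rn}\int_0^\infty\Big(\iint\vp^\vee(x-y)\,f_{z,r}(y)\,\overline{g_{z,r}(x)}\,dy\,dx\Big)\,d\mu(r)\,dz\\
&=\int_{\rn}\int_0^\infty\Big(\int_{\rn}\vp(\xi)\,\wh{f_{z,r}}(\xi)\,\overline{\wh{g_{z,r}}(\xi)}\,d\xi\Big)\,d\mu(r)\,dz .
\end{align*}
Fubini's theorem applies in the second line because, by~\eqref{E:gauss} again, the fourfold integral of the absolute value equals
$$
\iint|m^\vee(x-y)f(y)g(x)|\,dy\,dx\le\|m\|_{L^1(\rn)}\|f\|_{L^1(\rn)}\|g\|_{L^1(\rn)}<\infty .
$$
The third line is Parseval's formula for the tempered distribution $\vp$ and the Schwartz functions $f_{z,r}$ and $g_{z,r}$. Taking absolute values and applying Lemma~\ref{L:scales} for each $z$, we obtain~\eqref{E:bilinear}.
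\end{proof}

\section{Summation}\label{S:sum}

It remains to add up the dyadic pieces. Fix a function $\eta\in C_c^\infty(\rn\setminus\{0\})$ that equals $1$ on $\{1/2\le|\xi|\le2\}$, and define $\Delta_j$ by $\wh{\Delta_jf}=\eta(2^{-j}\cdot)\wh f$. We need the following standard estimate.

\begin{lemma}\label{L:square}
If $1<p<\infty$ and $1\le q<\min(p,2)$, then every Schwartz function $f$ satisfies
$$
\Big\|\Big(\sum_{j\in\Z}(M_q\Delta_jf)^2\Big)^{\frac12}\Big\|_{L^p(\rn)}\le C(n,p,q)\,\|f\|_{L^p(\rn)} .
$$
\end{lemma}

We derive the main theorem first, and then recall why the lemma holds.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K$ denote the supremum in~\eqref{E:main}, which we may suppose finite, and let $m_j=\wh\Psi\,\sigma(2^j\cdot)$. Since
$$
\frac1{\min(p,2)}+\frac1{\min(p',2)}-1=\Big|\frac1p-\frac12\Big|<\frac sn ,
$$
there are exponents $1\le a<\min(p,2)$ and $1\le b<\min(p',2)$ satisfying~\eqref{E:ab}.

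For $\xi\ne0$ we have $\sigma(\xi)=\sum_jm_j(2^{-j}\xi)$, where the terms are uniformly bounded and at most two of them are nonzero. Moreover, $\eta=1$ on the support of each $m_j$. For Schwartz functions $f$ and $g$, Plancherel's theorem and dominated convergence therefore give
$$
\langle T_\sigma f,g\rangle=\sum_{j\in\Z}\big\langle T_{m_j(2^{-j}\cdot)}\Delta_jf,\Delta_jg\big\rangle .
$$
We apply Theorem~\ref{T:bilinear} to each term, then the Cauchy--Schwarz and H\"older inequalities, and finally Lemma~\ref{L:square}:
\begin{align*}
|\langle T_\sigma f,g\rangle|
&\le CK\int_{\rn}\sum_{j\in\Z}(M_a\Delta_jf)(M_b\Delta_jg)\,dz\\
&\le CK\Big\|\Big(\sum_{j\in\Z}(M_a\Delta_jf)^2\Big)^{\frac12}\Big\|_{L^p(\rn)}
\Big\|\Big(\sum_{j\in\Z}(M_b\Delta_jg)^2\Big)^{\frac12}\Big\|_{L^{p'}(\rn)}\\
&\le CK\,\|f\|_{L^p(\rn)}\|g\|_{L^{p'}(\rn)} .
\end{align*}
As the Schwartz functions $g$ are dense in $L^{p'}(\rn)$, this proves~\eqref{E:main}.
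\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:square}]
The Fefferman--Stein inequality~\cite{FS} says that
$$
\Big\|\Big(\sum_{j}(Mh_j)^v\Big)^{\frac1v}\Big\|_{L^u(\rn)}\le C(n,u,v)\Big\|\Big(\sum_{j}|h_j|^v\Big)^{\frac1v}\Big\|_{L^u(\rn)}
$$
for $1<u,v<\infty$ and measurable functions $h_j$. Take $u=p/q$, $v=2/q$ and $h_j=|\Delta_jf|^q$, and raise both sides to the power $1/q$. The result is the first of the two inequalities
$$
\Big\|\Big(\sum_{j}(M_q\Delta_jf)^2\Big)^{\frac12}\Big\|_{L^p(\rn)}
\le C\Big\|\Big(\sum_{j}|\Delta_jf|^2\Big)^{\frac12}\Big\|_{L^p(\rn)}\le C'\|f\|_{L^p(\rn)} .
$$
The second is the Littlewood--Paley inequality~\cite[Theorem 6.1.2]{Gr}, which holds for all $1<p<\infty$ and any $\eta\in C_c^\infty(\rn\setminus\{0\})$.
\end{proof}

\end{document}
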